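# Inherently Nonfinitely Based Abelian Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that a finite abelian algebra can be inherently nonfinitely based. Our example has five elements and is a subreduct of a module. It has a nine-element abelian extension which is strongly dualizable. We also exhibit a five-element algebra with a compatible semilattice operation which is strongly dualizable and inherently nonfinitely based.

## 1 Introduction

In their 1988 monograph [7], D. Hobby and R. McKenzie asked whether every finite abelian algebra of finite type is finitely based. An algebra is *abelian* if it satisfies the term condition
$$t(a,\mathbf c)=t(a,\mathbf d)\Longrightarrow t(b,\mathbf c)=t(b,\mathbf d)$$
for all terms $t$; every subalgebra of a reduct of a module has this property. K. Kearnes and R. Willard found a nonfinitely based example in [10]. Earlier, in [9], they had studied the stronger property of being *inherently nonfinitely based*, that is, of belonging to no finitely based locally finite variety. They proved that an algebra with this property cannot generate an abelian variety, although it can generate a strongly solvable one. Since an abelian algebra need not generate an abelian variety, these results leave open whether a finite abelian algebra can be inherently nonfinitely based.

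The same problem arises for dualizable algebras. B. Davey, P. Idziak, W. Lampe and G. McNulty [5] found that a finite graph algebra is dualizable exactly when it is finitely based, and they asked whether dualizability always implies the existence of a finite basis. The investigation of automatic algebras in [2] gave results of the same kind: the dualizable examples found there are finitely based, while the nonfinitely based examples examined there, including the inherently nonfinitely based algebra of [9], are not dualizable. In congruence modular varieties the finite abelian algebras of finite type are finitely based, and they are strongly dualizable by [3].

The main result of this paper is that neither the term condition nor strong dualizability, nor both together, forces a finite algebra to lie in a finitely based locally finite variety. Section 2 describes three algebras, and Section 3 proves that they are inherently nonfinitely based. This settles the problem for abelian algebras. Sections 4 to 6 prove that two of the algebras are strongly dualizable. In particular, the question from [5] has a negative answer which cannot be repaired by enlarging the variety. Each example is built on an addition or a semilattice operation which commutes with the basic operations but is not a term operation. Such an operation is of no help in deriving equations, yet it can be applied to homomorphisms.

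## 2 Three Algebras

Our language has a binary symbol, written as multiplication, and a unary symbol $s$. Products are associated to the left.

Let $K$ be the two-element field. For $x=(x_1,x_2,x_3)$ and $y=(y_1,y_2,y_3)$ in $K^3$ define
$$x\cdot y=(0,\;x_2+y_1,\;x_3),\qquad s(x)=(0,0,x_2).$$
Both operations are linear and take their values in the plane $P=\{0\}\times K\times K$.

**Definition 2.1** $\mathbf A$ is the five-element subalgebra of $(K^3;\cdot,s)$ with universe $P\cup\{(1,0,0)\}$. $\mathbf N$ is the nine-element extension of $(K^3;\cdot,s)$ by an element $*$ which, as an argument of either operation, behaves like the zero vector.

Thus $\mathbf A\le\mathbf N$. Extend the two operations linearly to $K^3\times K$ by letting them ignore the last coordinate and return $0$ in it. Then $x\mapsto(x,0)$, $*\mapsto(0,1)$ embeds $\mathbf N$ in a reduct of a module over a matrix ring. Hence $\mathbf A$ and $\mathbf N$ are abelian.

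**Definition 2.2** $\mathbf S$ is the algebra on $\{0,p,r,a,b\}$ in which
$$p\cdot a=p,\qquad r\cdot b=r,\qquad s(p)=r,$$
and all other values of the operations are $0$.

Order $S$ so that $0$ is least and the other elements are pairwise incomparable, and let $\wedge$ be the meet. Under either basic operation a nonzero element has at most one preimage, and that preimage has no zero entry. It follows that $\wedge:\mathbf S^2\to\mathbf S$ is a homomorphism. In the terminology of [8] it is a *compatible semilattice operation* of $\mathbf S$.

**THEOREM 2.3** *The algebras $\mathbf A$, $\mathbf N$ and $\mathbf S$ are inherently nonfinitely based. The algebras $\mathbf A$ and $\mathbf N$ are abelian, and the algebras $\mathbf N$ and $\mathbf S$ are strongly dualizable.*

The assertions not yet justified are Theorems 3.1, 5.4 and 6.3.

## 3 Equations

We use the standard method for such results (cf. [1]): we construct large algebras with few generators which satisfy all valid equations in a given number of variables.

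**THEOREM 3.1** *Let $\mathbf M$ be one of $\mathbf A,\mathbf N,\mathbf S$, and let $n\ge2$. The equations of $\mathbf M$ in fewer than $n$ variables have arbitrarily large finite models generated by at most $2n+1$ elements. Consequently $\mathbf M$ is inherently nonfinitely based.*

Every term can be written uniquely in the form
$$t=s(\cdots s(s(x\mathbf w_0)\mathbf w_1)\cdots)\mathbf w_k,$$
where $x$ is a variable and each $\mathbf w_i$ is a possibly empty string of terms, by which we multiply successively on the right. We call $x$ the **head** of $t$ and $k$ its **height**. When $k=0$ the term is $x\mathbf w_0$. Let $O_i$ be the set of variables which occur an odd number of times as entries of $\mathbf w_i$. Occurrences inside longer entries are not counted.

**LEMMA 3.2** *If $\mathbf A\models t=t'$, then either $t$ and $t'$ are the same variable, or neither is a variable and one of the following holds.*

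(1) *Both terms have height at least $2$.*

(2) *They have the same height $k\le1$, the same head, and the same sets $O_i$ for $i\le k$.*

*Proof.* A term which is not a variable takes its values in $P$. Put $\sigma_i=\sum_{y\in O_i}y_1$. By induction, the value in $K^3$ of a nonvariable term with head $x$ and height $k$ is
$$
\begin{array}{ll}
(0,\;x_2+\sigma_0,\;x_3)&\text{if }k=0,\\
(0,\;\sigma_1,\;x_2+\sigma_0)&\text{if }k=1,\\
(0,\;\sigma_k,\;\sigma_{k-1})&\text{if }k\ge2.
\end{array}
$$
The set $A$ contains $0$ and a basis of $K^3$, so linear operations which agree on $A$ have the same coefficients. Comparing coefficients proves the lemma. $\square$

Write $[n]=\{1,\dots,n\}$. For $m\ge2$ let $\mathbf L_{n,m}$ be the algebra whose elements are $0$, the *letters* $c_1,\dots,c_n$, and the *states* $(i,U)$ with $i\in\mathbb Z_m$ and $U\subseteq[n]$. Its operations are
$$
\begin{aligned}
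(i,U)\cdot c_j&=(i,\;U\mathbin{\triangle}\{j\}),\\
(i,U)\cdot y&=(i,U)\quad\text{if $y$ is not a letter},\\
s(i,[n])&=(i+1,\emptyset),
\end{aligned}
$$
with all other values equal to $0$. Here $\triangle$ is symmetric difference.

**LEMMA 3.3** *Every equation of $\mathbf A$ is satisfied in $\mathbf L_{n,m}$ by every assignment which omits at least one letter.*

*Proof.* Fix such an assignment and let $t$ be a nonvariable term. If its head is not assigned a state, then its value is $0$. Suppose that the head is assigned a state.

No nonvariable term evaluates to a letter. Therefore multiplication by $\mathbf w_i$ fixes $0$ and sends a state $(l,U)$ to $(l,U\mathbin\triangle J_i)$, where $J_i$ consists of those $j$ for which $c_j$ is assigned to an odd number of members of $O_i$. So the value of $t$ depends only on its head, its height and the sets $O_i$. This disposes of case (2) of Lemma 3.2.

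If the height is at least $2$, then $s(x\mathbf w_0)$ evaluates to $0$ or to a state $(l,\emptyset)$. Hence $s(x\mathbf w_0)\mathbf w_1$ evaluates to $0$ or to $(l,J_1)$. A letter is omitted, so $J_1\ne[n]$, and the next application of $s$ gives $0$. Thus $t$ evaluates to $0$, which disposes of case (1). $\square$

For $\mathbf S$ we modify the construction. Let $m$ be even. The algebra $\mathbf L'_{n,m}$ consists of $0$, the same states as before, and letters $c_{e,j}$ with $e\in\{0,1\}$ and $j\in[n]$. We put
$$(i,U)\cdot c_{e,j}=(i,\;U\cup\{j\})\quad\text{if }i\equiv e\pmod2,\qquad s(i,[n])=(i+1,\emptyset),$$
and let all other values be $0$.

**LEMMA 3.4** *Every equation of $\mathbf S$ in fewer than $n$ variables holds in $\mathbf L'_{n,m}$.*

*Proof.* Let $V_i$ be the set of entries of $\mathbf w_i$, with $V_1=\emptyset$ for terms of height $0$. Call a term *proper* if its height is at most $1$, the members of $V_0\cup V_1$ are variables, and $\{x\},V_0,V_1$ are pairwise disjoint.

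An improper term is constantly $0$ in $\mathbf S$. If it has fewer than $n$ variables, then it is constantly $0$ in $\mathbf L'_{n,m}$ as well. Indeed, a nonzero value requires the head to be a state, and it requires the entries of $\mathbf w_0$ and of $\mathbf w_1$ to be letters, of opposite parities. Moreover a second application of $s$ gives $0$, since $\mathbf w_1$ supplies fewer than $n$ different letters.

A proper term of height $0$ takes the value $r$ in $\mathbf S$ exactly when $x\mapsto r$ and $V_0\to\{b\}$. A proper term of height $1$ does so exactly when $x\mapsto p$, $V_0\to\{a\}$ and $V_1\to\{b\}$. So the operation induced on $\mathbf S$ by a proper term is nonzero, and it determines the head, the height, $V_0$ and $V_1$. These data determine the operation induced on $\mathbf L'_{n,m}$, where right multiplications are idempotent and commute with one another. $\square$

*Proof of Theorem 3.1.* For $\mathbf A$ and for its extension $\mathbf N$ use the algebras $\mathbf L_{n,m}$, and for $\mathbf S$ use $\mathbf L'_{n,m}$. Each is generated by its letters together with $(0,\emptyset)$, and each has more than $m$ elements. If a finitely based variety contains $\mathbf M$, choose $n$ larger than the number of variables in a basis. The variety contains all of the corresponding algebras, so its free algebra on $2n+1$ generators is infinite. $\square$

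## 4 Natural Dualities

We recall what we need from [4]. Let $\mathbf M$ be a finite algebra. For $\mathbf B\in\mathsf{ISP}(\mathbf M)$ we regard $D=\mathrm{Hom}(\mathbf B,\mathbf M)$ as a closed subspace of $M^B$. An **evaluation** is a map $D\to M$ of the form $h\mapsto h(x)$ with $x\in B$.

An *alter ego* of $\mathbf M$ is a discrete structure on $M$ whose finitary operations, partial operations and relations are compatible with $\mathbf M$. It *yields a duality* if, for every $\mathbf B$, the evaluations are the only continuous structure-preserving maps $D\to M$. The duality is *strong* if, in addition, every closed substructure of a power $M^I$ with $I\neq\emptyset$ is the solution set of a set of equations in the language of $\mathbf M$. The algebra is **[strongly] dualizable** if some alter ego yields a [strong] duality. A strong duality is full, so it is a dual equivalence of categories (see Chapter 3 of [4]).

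A map $\alpha:D\to M$ is **$k$-locally an evaluation** if it agrees with some evaluation on each set of at most $k$ homomorphisms. Following [2], we call $\mathbf M$ **$k$-dualizable** if, for finite $\mathbf B$, every such map is an evaluation. By the Duality Compactness Theorem ([4], 2.2.11; see also [2]), *a $k$-dualizable algebra is dualizable.*

We say that $h\in D$ **factors through** $g_1,\dots,g_k$ if $h(x)$ is determined by $g_1(x),\dots,g_k(x)$. A nonempty set $X\subseteq D$ is **saturated** if it is topologically closed and contains every homomorphism which factors through finitely many of its members. The next lemma is a standard reformulation of the definition of strong duality.

**LEMMA 4.1** *Let $\mathbf M$ be a dualizable algebra with a one-element subalgebra. Assume that for every $\mathbf B\in\mathsf{ISP}(\mathbf M)$ the only saturated subset of $D$ which separates the points of $B$ is $D$. Then $\mathbf M$ is strongly dualizable.*

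*Proof.* Add all compatible finitary operations and partial operations, including the nullary ones, to a dualizing alter ego. The result still yields a duality. Let $Y$ be a closed substructure of $M^I$. It is nonempty, because there is a nullary operation.

Let $\mathbf B\le\mathbf M^Y$ be generated by the restrictions $b_i$ of the projections. The map $\iota(h)=(h(b_i))_{i\in I}$ is a continuous bijection from $D$ onto the solution set of the equations which hold on $Y$. The set $X=\iota^{-1}(Y)$ is nonempty and closed, and it separates points. If $h$ factors through $g_1,\dots,g_k\in X$, then $h=f(g_1,\dots,g_k)$ for a compatible partial operation $f$, so $\iota(h)\in Y$. Thus $X$ is saturated. Therefore $X=D$ and $Y=\iota(D)$. $\square$

In both $\mathbf S$ and $\mathbf N$ the set $\{0\}$ is a subuniverse, and $s(s(x))$ is constantly $0$.

## 5 Duality for the Algebra S

In this section $\mathbf B\in\mathsf{ISP}(\mathbf S)$ and $D=\mathrm{Hom}(\mathbf B,\mathbf S)$. Since $\wedge$ is compatible, $D$ is a semilattice under the pointwise order. As is usual when a compatible semilattice operation is available (cf. [6]), we work with the least homomorphism having a given property.

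For each nonzero $c\in S$ there is an endomorphism $\varepsilon_c$ of $\mathbf S$ with
$$\varepsilon_c^{-1}(r)=\{c\}.$$
Namely, $\varepsilon_r$ is the identity; $\varepsilon_p$ sends $p$ to $r$, $a$ to $b$ and the other elements to $0$; and for $c\in\{a,b\}$ the map $\varepsilon_c$ sends $c$ to $r$ and the other elements to $0$.

To $h\in D$ we associate an undirected graph $\Gamma(h)$, with loops and multiple edges allowed. Its vertices are the elements of $h^{-1}(\{p,r\})$, called $p$-vertices or $r$-vertices according to their value. Whenever $h(xy)\ne0$ there is an edge from $x$ to $xy$ labeled $y$. Whenever $h(x)=p$ there is an unlabeled edge from $x$ to $s(x)$. A labeled edge joins vertices with the same value, and its label has value $a$ or $b$. If $g\le h$, then $\Gamma(g)$ is a subgraph of $\Gamma(h)$.

For $Z\subseteq B$ let $h[Z]$ be the map which agrees with $h$ on $Z$ and is $0$ elsewhere.

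**LEMMA 5.1** *Let $g,h\in D$.*

(1) *If $g$ agrees with $h$ at one end of an edge of $\Gamma(h)$, and at its label if it has one, then $g$ agrees with $h$ at the other end.*

(2) *If the vertices in $Z$ form a union of components of $\Gamma(h)$, and $Z$ contains the labels of all edges in these components, then $h[Z]\in D$.*

*Proof.* Part (1) holds because in $\mathbf S$ we have $ua=p$ iff $u=p$, $ub=r$ iff $u=r$, and $s(u)=r$ iff $u=p$.

For (2) put $h'=h[Z]$. If $h(xy)=0$, then $h'(xy)=0=h'(x)h'(y)$, since $h'\le h$. Otherwise $x$ and $xy$ lie in one component. Then either $x,y,xy\in Z$ or $h'(x)=h'(xy)=0$, and in both cases $h'(xy)=h'(x)h'(y)$. The argument for $s$ is the same. $\square$

Call a component $C$ of $\Gamma(h)$ **mixed** if it contains a $p$-vertex. Define
$$h^C=\begin{cases}h[\,C\cup h^{-1}(\{a,b\})\,]&\text{if $C$ is mixed},\\ h[\,C\cup h^{-1}(b)\,]&\text{otherwise.}\end{cases}$$
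By Lemma 5.1 (2) this is a homomorphism.

**LEMMA 5.2** *Let $C$ be a component of $\Gamma(h)$ and let $F\subseteq B$ be finite. There is an $r$-vertex $z\in C$ such that every $g\in D$ with $g(z)=r$ satisfies $g\ge h^C$ on $F$.*

*Proof.* Choose $v\in C$, a $p$-vertex if possible. Choose a finite connected subgraph containing $v$ and $F\cap C$, and enlarge $F$ by the labels of its edges. Let the strings $\mathbf u$ and $\mathbf w$ list $F\cap h^{-1}(a)$ and $F\cap h^{-1}(b)$. Put $z=s(v\mathbf u)\mathbf w$ if $C$ is mixed, and $z=v\mathbf w$ otherwise. Then $z$ is an $r$-vertex of $C$.

If $g(z)=r$, then $g$ agrees with $h$ at $v$ and at all the factors used to form $z$. By Lemma 5.1 (1) it agrees with $h$ on $F\cap C$ as well. $\square$

**THEOREM 5.3** *$\mathbf S$ is $3$-dualizable.*

*Proof.* Let $\mathbf B$ be finite and let $\alpha$ be $3$-locally an evaluation. Then $\alpha$ preserves $\wedge$ and every $\varepsilon_c$. If $\alpha$ is constantly $0$, then it is evaluation at $s(s(x))$ for any $x$. Otherwise, by applying some $\varepsilon_c$, we see that it takes the value $r$. Let $h$ be the meet of $\alpha^{-1}(r)$, so that
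$$\alpha(g)=r\iff g\ge h.$$

The graph $\Gamma(h)$ is nonempty. Suppose that its vertex set is the disjoint union of two nonempty unions of components, $U$ and $U'$. Wherever $h$ has the value $r$, so does one of the homomorphisms $h[B-U]$ and $h[B-U']$. Hence $\alpha$ maps one of them to $r$, although both are strictly below $h$. So $\Gamma(h)$ has a single component $C$. Since $h$ and $h^C$ take the value $r$ at the same points, $\alpha(h^C)=r$, and therefore $h=h^C$.

Lemma 5.2 with $F=B$ now gives an element $z$ such that $g(z)=r$ iff $g\ge h$. For every $g\in D$ and every $c\ne0$,
$$\alpha(g)=c\iff\alpha(\varepsilon_cg)=r\iff\varepsilon_cg(z)=r\iff g(z)=c.$$
Thus $\alpha$ is evaluation at $z$. $\square$

**THEOREM 5.4** *$\mathbf S$ is strongly dualizable.*

*Proof.* Let $\mathbf B$ be arbitrary and let $X\subseteq D$ be saturated and separate points. By Lemma 4.1 it suffices to prove that $X=D$. Since $X$ is closed under composition with the $\varepsilon_c$,

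$(\dagger)$ *for distinct $z,z'\in B$, some member of $X$ takes the value $r$ at exactly one of $z,z'$.*

Also, $X$ is closed under finite meets and under limits, hence under all nonempty meets. Suppose that some member of $D$ maps $z$ to $r$. Then $z\ne s(s(z))$, so by $(\dagger)$ some member of $X$ maps $z$ to $r$. For such $z$ let $m_z$ be the least member of $X$ which does so.

*Claim 1. If $\Gamma(m_z)$ is connected, then $m_z\le h$ for every $h\in D$ with $h(z)=r$.*

Write $m=m_z$. By Lemma 5.1 (1) it is enough to show that $h$ agrees with $m$ on $m^{-1}(\{a,b\})$. If $m(y)=b$, then for $g\in X$ we have $g(z)=r$ iff $g(zy)=r$. By $(\dagger)$ we get $zy=z$, and so $h(y)=b$.

Now let $m(y)=a$. Then $\Gamma(m)$ has a $p$-vertex, for otherwise $m[B-m^{-1}(a)]$ would be a smaller member of $X$ mapping $z$ to $r$. Take a shortest path from $z$ to a $p$-vertex $w$. Its last edge joins $s(w)$ to $w$, and its other edges have labels $y_1,\dots,y_l\in m^{-1}(b)$. Put
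$$z'=s(wy)y_1\cdots y_l.$$
If $g\in X$ and $g(z)=r$, then $g\ge m$, so $g(z')=r$. Conversely, if $g(z')=r$, then $g$ agrees with $m$ at $w,y_1,\dots,y_l$, and hence at $z$ by Lemma 5.1 (1). By $(\dagger)$ we get $z'=z$, and so $h(y)=a$. This proves Claim 1.

*Claim 2. Let $h\in D$ and let $C$ be a component of $\Gamma(h)$. If $\Gamma(m_z)$ is connected for every $r$-vertex $z\in C$, then $h^C\in X$.*

Given a finite set $F$, choose $z$ as in Lemma 5.2. Then $m_z\ge h^C$ on $F$, while $m_z\le h^C$ by Claim 1. So $h^C$ is a limit of members of $X$.

*Claim 3. There is no $g\in X$ with $g(z)\ne r$ such that the vertices of $\Gamma(m_z)$ at which $g$ agrees with $m_z$ form a nonempty union $U$ of components.*

Otherwise the homomorphism $m_z[B-U]$ factors through $m_z$ and $g$. It belongs to $X$, maps $z$ to $r$, and is strictly below $m_z$, which is impossible.

*Claim 4. If $C$ is a component of $\Gamma(m_z)$ with $z\notin C$, then $C$ is not mixed, but some component of $\Gamma(m_z)$ is mixed.*

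Suppose not. Then $m_z^C$ agrees with $m_z$ at all edge labels of $\Gamma(m_z)$. For finite $F$ choose $z_F\in C$ as in Lemma 5.2. Every $g\in X$ with $g(z)=r$ lies above $m_z$, and so has $g(z_F)=r$. Since $z_F\ne z$, there must by $(\dagger)$ be a $g\in X$ with $g(z_F)=r\ne g(z)$. Hence the closed sets
$$\{g\in X: g(z)\ne r\text{ and }g\ge m_z^C\text{ on }F\}$$
have the finite intersection property. Let $g$ belong to all of them. It agrees with $m_z$ on $C$ and at all edge labels. By Lemma 5.1 (1) this contradicts Claim 3.

*Claim 5. Every $\Gamma(m_z)$ is connected.*

Suppose that $C$ is a component not containing $z$. By Claim 4 it is not mixed. For $z'\in C$ we have $m_{z'}\le m_z$, so the component of $z'$ in $\Gamma(m_{z'})$ lies in $C$ and is not mixed. By Claim 4 no other component of $\Gamma(m_{z'})$ is mixed, and then by Claim 4 again there is no other component. Claim 2 now shows that $m_z^C\in X$. This contradicts Claim 3.

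By Claims 2 and 5, all homomorphisms of the form $h^C$ belong to $X$. Let $h\in D$. If $h(y)=c\in\{a,b\}$, then $\varepsilon_ch$ has its range in $\{0,r\}$ and $\{y\}$ is a component of its graph. So $X$ contains the map $\chi_y$ which is $r$ at $y$ and $0$ elsewhere.

Given a finite $F\subseteq B$, let $C_1,\dots,C_k$ be the components of $\Gamma(h)$ which meet $F$, and let $F'=F\cap h^{-1}(\{a,b\})$. Let $Z$ consist of $F'$ and of all points at which some $h^{C_i}$ is nonzero. Then $h[Z]$ is a homomorphism which agrees with $h$ on $F$. It factors through the $h^{C_i}$ and the $\chi_y$ with $y\in F'$, so it lies in $X$. As $X$ is closed, $h\in X$. $\square$

## 6 Duality for the Algebra N

Here addition takes over the role of $\wedge$. The right multiplications act on $P$ as an abelian group of permutations; a duality theorem for automatic algebras with a similar feature is proved in [2].

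Let $\rho$ be the endomorphism of $\mathbf N$ which fixes $K^3$ and sends $*$ to $0$. We use the term operations $\pi(x)=x\cdot0$ and $\psi(y)=0\cdot y$. The first is a retraction onto $P$, and $xy=\pi(x)+\psi(y)$.

Let $\mathbf B\le\mathbf N^I$, let $D=\mathrm{Hom}(\mathbf B,\mathbf N)$, and let $D_0$ be the set of members of $D$ with range in $K^3$. The set $D_0$ is closed under pointwise addition. In the vector space $P^I$, on which $s$ is linear, put
$$Q=\pi(B)=B\cap P^I,\qquad G=\mathrm{span}\,\psi(B),\qquad H=G+s(G),\qquad Q_1=s(Q)+G.$$
The operations of $\mathbf B$ take their values in $Q$. Since $qy=q+\psi(y)$ for $q\in Q$, we have $Q+G=Q$. It follows that $H\subseteq Q_1\subseteq Q$ and $Q_1+H=Q_1$. So $Q$ is partitioned by the cosets of $H$ in $Q_1$ together with the cosets of $G$ in $Q-Q_1$. We call these sets **cells**. Let $\Phi$ be the set of functions $Q\to K$ which are constant on each cell and vanish on the cell $H$.

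**LEMMA 6.1** *With this notation the following hold.*

(1) *For each $h\in D$ there is a unique linear functional $\lambda_h$ on $G$ such that*
$$h(q+u+s(v))=h(q)+(0,\lambda_h(u),\lambda_h(v))$$
*whenever $q\in Q$, $u,v\in G$, and either $q\in Q_1$ or $v=0$. The map $h\mapsto\lambda_h$ is additive on $D_0$, and $\lambda_{\rho h}=\lambda_h$.*

(2) *The members $h$ of $D_0$ with $\lambda_h=0$ are exactly the maps*
$$h_\varphi(x)=(0,\;\varphi(s(x)),\;\varphi(\pi(x))),\qquad\varphi\in\Phi.$$

(3) *If $h\in D_0$ vanishes on a set $Z\subseteq B-Q$, then changing its value on $Z$ to $*$ produces a homomorphism.*

*Proof.* (1) Note that $h(Q)\subseteq P$ and $h(0)=0$. Write $u=\psi(y_1)+\dots+\psi(y_l)$. Then $q+u=qy_1\cdots y_l$, whence
$$h(q+u)=h(q)+\sum_i\psi(h(y_i))=h(q)+h(u).$$
So $h$ is additive on $G$, and there it has the form $h(u)=(0,\lambda_h(u),0)$. If $q=s(q')+u'$ with $q'\in Q$ and $u'\in G$, then $q+s(v)=s(q'+v)+u'$, and therefore $h(q+s(v))=h(q)+s(h(v))$. This gives the formula. The remaining assertions follow from $h(u)=(0,\lambda_h(u),0)$.

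(2) The elements $\pi(xy)=\pi(x)+\psi(y)$ and $s(xy)=s(x)+s(\psi(y))$ lie in the cells of $\pi(x)$ and $s(x)$, respectively. Hence
$$h_\varphi(xy)=h_\varphi(x)=h_\varphi(x)h_\varphi(y).$$
Also $h_\varphi(s(x))=(0,0,\varphi(s(x)))=s(h_\varphi(x))$, and $h_\varphi$ vanishes on $G$.

Conversely, let $h\in D_0$ have $\lambda_h=0$. Then $\psi(h(x))=h(\psi(x))=0$, so $h$ has its range in $P$. By (1), the third coordinate $\varphi$ of $h|_Q$ belongs to $\Phi$. Since $h$ preserves $s$ and $\pi$, we have $h=h_\varphi$.

(3) The new map $h'$ agrees with $h$ on $Q$ and satisfies $\rho h'=h$. So for either basic operation $f$ we have $h'(f(\mathbf x))=f(h(\mathbf x))=f(h'(\mathbf x))$. $\square$

**THEOREM 6.2** *$\mathbf N$ is $4$-dualizable.*

*Proof.* Let $\mathbf B$ be finite and let $\alpha$ be $4$-locally an evaluation.

Suppose first that $\alpha(h)\notin P$ for some $h$. For $Z\subseteq B-Q$ let $\chi_Z$ be the homomorphism which is $*$ on $Z$ and $0$ elsewhere. By considering $h$ and $\chi_{B-Q}$ together we get $\alpha(\chi_{B-Q})=*$. If $\alpha(\chi_{Z\cup Z'})=*$, then $\alpha(\chi_Z)=*$ or $\alpha(\chi_{Z'})=*$. Hence $\alpha(\chi_{\{y\}})=*$ for some $y$. For any $g\in D$, an evaluation which agrees with $\alpha$ at $g$ and $\chi_{\{y\}}$ must be evaluation at $y$. Thus $\alpha$ is evaluation at $y$.

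Now suppose that $\alpha$ has its range in $P$. If $\alpha(h)=h(x)$, then $\alpha(h)=h(\pi(x))$, so the local evaluations may be taken at points of $Q$. For a union $Z$ of cells other than $H$, let $\eta_Z=h_\varphi$ where $\varphi$ is the characteristic function of $Z$. For $q\in Q$ the third coordinate of $\eta_Z(q)$ records whether $q\in Z$.

If $\alpha(\eta_{Q-H})$ has third coordinate $0$, put $C=H$ and $\eta=\eta_{Q-H}$. Otherwise the splitting argument used above gives a cell $C$ such that $\alpha(\eta_C)$ has third coordinate $1$, and we put $\eta=\eta_C$. By adjoining $\eta$ to any three homomorphisms, we see that $\alpha$ agrees on those three with evaluation at a point of $C$.

Fix $q\in C$ and put $\gamma(h)=\alpha(h)-h(q)$. By Lemma 6.1 (1), for any three homomorphisms there are $u,v\in G$, with $v=0$ if $q\notin Q_1$, such that
$$\gamma(h)=(0,\lambda_h(u),\lambda_h(v))\tag{1}$$
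holds for all three. Consequently $\gamma(h)$ depends only on $\lambda_h$, and it is an additive function on the subspace
$$\Lambda=\{\lambda_h:h\in D\}=\{\lambda_h:h\in D_0\}$$
of the dual of $G$. Since $G$ is finite, every linear functional on $\Lambda$ is evaluation at an element of $G$. So a single pair $u,v$ satisfies (1) for all $h\in D$, and we may take $v=0$ if $q\notin Q_1$. Then $q+u+s(v)\in C$, and $\alpha$ is evaluation at this point. $\square$

In the last proof we use an elementary fact about Boolean rings. Let $R$ be a nonempty, topologically closed set of functions $Q\to K$ which is closed under sums and products. Then $R$ contains every function which vanishes at the common zeros of $R$ and is constant on each class of points not separated by $R$. Indeed, on a finite subset of $Q$ such a function is a sum of atoms of the restriction of $R$.

**THEOREM 6.3** *$\mathbf N$ is strongly dualizable.*

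*Proof.* Let $\mathbf B\in\mathsf{ISP}(\mathbf N)$ and let $X\subseteq D$ be saturated and separate points. Again we must show that $X=D$. Identify $\mathbf B$ with a subalgebra of $\mathbf N^X$ in the natural way, and write the elements of $Q$ as $q=(0,q_2,q_3)$ with $q_2,q_3\in K^X$. The set $X_0=X\cap D_0$ is compact, is closed under addition, and contains $\rho g$ for each $g\in X$.

Let $T\le K^X$ be spanned by $\{q_3:q\in Q\}$. It contains each $q_2$, since $q_2=s(q)_3$. Each $g\in X_0$ defines the linear functional $t\mapsto t(g)$ on $T$, and this functional depends additively and continuously on $g$. The functionals so obtained form a closed subspace of the dual of $T$. They separate the points of $T$, because $t(g)=t(\rho g)$ for all $g\in X$. Hence they restrict onto the dual of every finite subspace of $T$, and so they exhaust the dual of $T$. Thus for every linear functional $\tau$ on $T$ there is a $g_\tau\in X_0$ with
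$$g_\tau(q)=(0,\tau(q_2),\tau(q_3))\qquad(q\in Q).\tag{2}$$
For some subspace $T_0\le T$ we have $G=\{0\}\times T_0\times\{0\}$ and $H=\{0\}\times T_0\times T_0$. In particular, (2) shows that every linear functional on $G$ is $\lambda_g$ for some $g\in X_0$.

Next we prove that $\Phi_X=\{\varphi\in\Phi:h_\varphi\in X\}$ equals $\Phi$. Since $X$ is saturated, $\Phi_X$ is topologically closed and is closed under sums and products. It is also closed under $\varphi\mapsto\varphi\circ s$, because $\varphi\circ s\in\Phi$ and $h_{\varphi\circ s}=s\circ h_\varphi$.

If $\tau$ vanishes on $T_0$, then $\lambda_{g_\tau}=0$. By Lemma 6.1 (2), $\Phi_X$ then contains $q\mapsto\tau(q_3)$, and hence also $q\mapsto\tau(q_2)$. These functions vanish on $H$, and they separate two points of $Q$ exactly when the points lie in different cosets of $H$. Apply the fact about Boolean rings to the closed ring which they generate. We find that $\Phi_X$ contains the characteristic function of $Q\cap(q+H)$ for every $q\in Q-H$.

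Suppose that $q$ and $q'$ lie in different cells but in the same coset of $H$. This coset is disjoint from $Q_1$, and $q_3\ne q_3'$. Let $\chi\in\Phi_X$ be the characteristic function of its intersection with $Q$, and choose $\tau$ with $\tau(q_3)\ne\tau(q'_3)$. The function $\varphi(w)=\chi(w)\tau(w_3)$ belongs to $\Phi$ and separates $q$ from $q'$. Since $\chi$ vanishes on $s(Q)$,
$$h_\varphi(x)=(0,\;0,\;h_\chi(x)_3\,g_\tau(x)_3),$$
so $\varphi\in\Phi_X$. Thus $\Phi_X$ separates any two cells, and therefore $\Phi_X=\Phi$.

If $h\in D_0$, choose $g\in X_0$ with $\lambda_g=\lambda_h$. Then $h-g=h_\varphi$ for some $\varphi\in\Phi$, so $h=g+h_\varphi\in X$. Hence $D_0\subseteq X$.

Finally, let $h\in D$ and let $F\subseteq B$ be finite. Choose a finite $Y\subseteq X$ which contains $\rho h$ and separates the points of $F\cup\pi(F)$. Let $Z$ be the set of points which $Y$ does not separate from some $y\in F$ with $h(y)=*$. Then $\rho h$ vanishes on $Z$. For each such $y$ we have $y\ne\pi(y)$, so some $g\in Y$ has $g(y)\ne\pi(g(y))$, that is, $g(y)\notin P$. Hence $Z\cap Q=\emptyset$.

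By Lemma 6.1 (3), changing $\rho h$ to $*$ on $Z$ gives a homomorphism. It factors through $Y$ and agrees with $h$ on $F$. As $X$ is saturated, $h\in X$. $\square$

This completes the proof of Theorem 2.3.

## 7 Remarks

The models constructed in Section 3 are finite, so Theorem 3.1 gives slightly more than was claimed. If a locally finite variety contains one of our three algebras, then its finite members are not the finite models of any finite set of equations. The equational theories involved are nevertheless small. The proofs of Lemmas 3.2 and 3.4 show that $\mathbf A$ and $\mathbf S$ have only $O(k4^k)$ term operations of arity $k$.

By the theorem of [9], the variety generated by $\mathbf A$ cannot be abelian. One can see this directly. By Lemma 3.3 the subalgebra of $\mathbf L_{2,m}$ generated by $q=(0,\emptyset)$ and $c_1$ lies in this variety, and in it $0\cdot0=0\cdot c_1$ while $q\cdot0\ne q\cdot c_1$.

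Adjoining the compatible operation restores the finite basis property. The algebra $(K^3;\cdot,s,+)$ is term equivalent to a finite module over a finite ring. The algebra $(S;\cdot,s,\wedge)$ falls under Corollary 5.2 of [8], which provides a finite basis for every finite algebra of finite type having a compatible semilattice *term* operation. The algebra $\mathbf S$ shows that the word "term" cannot be deleted from that result, even for strongly dualizable algebras.

We have not determined whether five is the least size of an inherently nonfinitely based algebra which is abelian, or of one which is dualizable.
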